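# Hilbert length rigidity by linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Cooper–Delp proved that the marked Hilbert length spectrum of a compact strictly convex real projective orbifold determines the projective structure up to duality. We give a short proof, valid in all dimensions and for orbifolds, that uses only linear algebra, calculus and elementary convexity. In particular, it does not use Zariski closures.

## 1. Introduction

Let $Q$ be a closed orbifold of dimension $n\ge 2$, and let $\Gamma=\pi_1^{\rm orb}Q$. A marked strictly convex projective *structure* on $Q$ is given by a pair $(\Omega,\rho)$. Here $\Omega\subset\mathbb P(V)$, with $\dim V=n+1$, is a bounded convex open subset of an affine chart whose boundary contains no segment. The holonomy $\rho:\Gamma\to \mathrm{PGL}(V)$ is discrete and faithful, and preserves $\Omega$ with quotient $Q$. As in [CD], two structures are *equivalent* if a projective map $\Omega\to\Omega'$ conjugates $\rho$ to $\rho'$.

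The *marked Hilbert length spectrum* is the function
$$\ell(h)=\inf_{p\in\Omega}d(p,\rho(h)p),\qquad h\in\Gamma,$$
where $d$ is the Hilbert metric, the logarithm of the cross ratio. The *dual* structure is the set $\Omega^*\subset\mathbb P(V^*)$ of hyperplanes disjoint from $\overline\Omega$, with the contragredient action. It is strictly convex by (F1) below, and is marked by Vinberg's equivariant diffeomorphism $\Omega\to\Omega^*$ [V].

**Theorem** (Kim, Cooper–Delp). *Two structures on $Q$ have the same marked Hilbert length spectrum if and only if they are equivalent or one is equivalent to the dual of the other. A structure is equivalent to its own dual if and only if it is hyperbolic, that is, $\Omega$ is an ellipsoid.*

### Earlier proofs

The theorem is essentially due to Kim [K], who overlooked duality. Cooper and Delp [CD] gave the correct statement and included orbifolds. Their proof uses:

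- Benoist's theorem that the holonomy is Zariski dense unless $\Omega$ is an ellipsoid [B2, Theorem 3.6];
- resultants and the normal subgroups of the classical groups, to identify the Zariski closure of $(\rho,\rho')(\Gamma)$;
- the classification of the automorphisms of $\mathrm{PGL}_{n+1}(\mathbb C)$;
- Mostow rigidity.

The argument can be shortened by quoting more about Zariski dense groups, such as Benoist's limit cone theorem [B1] or the conjugacy criterion of Dal'Bo and Kim [DK]. Bridgeman, Canary, Labourie and Sambarino [BCLS] recover the theorem from their rigidity results for Anosov representations, applied to $\mathrm{Ad}\,\rho$. Every proof I know in general dimension rests on Benoist's density theorem, and so on the representation theory of semisimple groups. For surfaces of genus at least three, lengths of simple curves suffice [BCL, Theorem 9.1]. Wang [W] recently extended that result to all Hitchin components.

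### What is new

The theorem is known, and the contribution here is the proof. It needs none of the four ingredients above and no theory of algebraic groups, Lie groups or Anosov representations.

To a boundary point $[v]$ with tangent hyperplane $\ker\phi$, attach the rank one matrix $v\otimes\phi$. Lengths determine the traces $\operatorname{tr}(N_1N_2)$ of pairs of such matrices. These determine the *product* of the two nonnegative numbers
$$\operatorname{tr}(N_1N_2N_3)\qquad\text{and}\qquad\operatorname{tr}(N_1N_3N_2).$$
The main observation is that they also determine the *difference*, up to one global sign. That sign is the choice between a structure and its dual. The conjugating map can then be written down directly.

Several ideas are borrowed. Working with both representations at once comes from [K, CD]. The limit in Step 1 is the usual way to obtain cross ratios from lengths [O, K, BCLS]. The quotient of the two triple traces is the triple ratio of [FG]. The last part of the proof of the Lemma is Benzécri's theorem [Bz] that a $C^2$ boundary must be an ellipsoid, which we reprove.

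## 2. Notation and standard facts

Let $C\subset V$ be an open convex cone over $\Omega$. Represent $\rho(h)$ by the unique matrix of determinant $\pm1$ that preserves $C$, and write simply $h$ for it. For $X\in\operatorname{End}V$ put $h\cdot X=hXh^{-1}$, and let $r(X)$ be the spectral radius. The symbol $v\otimes\phi$ denotes the map $w\mapsto\phi(w)v$.

For $x\in\partial\Omega$, let $v_x\in\overline C$ represent $x$. Let $\phi_x$ be a supporting form at $x$, that is, a linear form that is positive on $C$ and kills $v_x$. Strict convexity says that
$$\phi_x(v_y)\ge0,\quad\text{with equality if and only if }x=y.\tag{1}$$

We use four standard facts; see [B3] and [M]. They concern a single structure, and the appendix gives short direct proofs.

- **(F1)** The supporting hyperplane at each boundary point is unique, so $\partial\Omega$ is $C^1$.
- **(F2)** Every $\Gamma$-orbit in $\partial\Omega$ is dense.
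- **(F3)** $\ell(h)=\log\big(r(h)\,r(h^{-1})\big)$ for all $h$, and $\ell$ is not identically zero.
- **(F4)** If $\ell(g)>0$, there are points $x_\pm\in\partial\Omega$, with vectors $v_\pm\in\overline C$ and supporting forms $\phi_\pm$, such that $\phi_-(v_+)=\phi_+(v_-)=1$ and, as $k\to+\infty$,
$$\frac{g^k}{r(g)^k}\longrightarrow v_+\otimes\phi_-,\qquad \frac{g^{-k}}{r(g^{-1})^k}\longrightarrow v_-\otimes\phi_+ .$$

Fix $g\in\Gamma$ with $\ell(g)>0$, and put
$$N=v_+\otimes\phi_+,\qquad N_-=v_-\otimes\phi_- .$$
By (F3) and (F4), every $X\in\operatorname{End}V$ satisfies
$$e^{-k\ell(g)}\,g^k\cdot X\longrightarrow (v_+\otimes\phi_-)X(v_-\otimes\phi_+)=\operatorname{tr}(N_-X)\,N.\tag{2}$$

An invertible linear map $A$ splits its space into invariant subspaces $V_s$, $s\in\mathbb R$, on which all complex eigenvalues have modulus $e^s$. Let $\log|A|$ be the map that equals the scalar $s$ on $V_s$. An $A$-invariant subspace is the sum of its intersections with the $V_s$, so it is also invariant under $\log|A|$. We put
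$$H=\log|g|\in\operatorname{End}V.$$

## 3. A lemma on ellipsoids

**Lemma.** *If $\phi_x(Hv_x)=0$ for all $x\in\partial\Omega$, then $\Omega$ is an ellipsoid.*

*Proof.* Let $E=\ker\phi_+\cap\ker\phi_-$. By (F4), $g$ preserves the splitting $V=\mathbb Rv_-\oplus E\oplus\mathbb Rv_+$. Write $gv_\pm=e^{s_\pm}v_\pm$. The eigenvalues of $H$ on $E$ lie strictly between $s_-$ and $s_+$. By (F1), in the affine chart $\phi_+=1$ the set $\partial\Omega\setminus\{x_+\}$ is a graph
$$v(u)=v_-+u+f(u)v_+,\qquad u\in E,$$
where $f$ is convex and $C^1$, with $f(0)=0$ and $df(0)=0$.

*The boundary is $C^2$.* Consider the linear vector fields tangent to the boundary:
$$\mathfrak t=\{X\in\operatorname{End}V:\ \phi_x(Xv_x)=0\text{ for all }x\in\partial\Omega\}.$$
This is a $\Gamma$-invariant vector space containing $I$ and $H$. The set of $x$ where $\dim\mathfrak tv_x$ is smallest is closed and invariant, so by (F2) it is all of $\partial\Omega$. Having constant dimension, the subspace $\mathfrak tv_x$ depends continuously on $x$.

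If $u\in E$ and $Hu=su$, then as $\varepsilon\to0$,
$$\frac{(H-s_-I)\,v(\varepsilon u)}{\varepsilon}=(s-s_-)u+(s_+-s_-)\frac{f(\varepsilon u)}{\varepsilon}\,v_+\longrightarrow(s-s_-)u .$$
The left side lies in $\mathfrak t\,v(\varepsilon u)$, so $u\in\mathfrak tv_-$. As $H$ is diagonalizable, $E\subset\mathfrak tv_-$.

Choose $X_1,\dots,X_{n-1}\in\mathfrak t$ such that the $X_iv_-$ form a basis of $E$. For $u$ near $0$, the tangent hyperplane at $v=v(u)$ is spanned by $v,X_1v,\dots,X_{n-1}v$. Its slope $df(u)$ is therefore a smooth function of $(u,f(u))$, so $f$ is $C^2$ near $0$. By (F2), $\partial\Omega$ is $C^2$ everywhere.

*The function $f$ is quadratic.* The set where $\partial\Omega$ has nondegenerate second fundamental form is open and $\Gamma$-invariant. It is nonempty: in a chart where $\Omega$ is bounded, it contains any boundary point farthest from the origin. By (F2) it contains $x_-$. Thus $f(u)=q(u)+o(|u|^2)$ for a positive definite quadratic form $q$.

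Put $D=e^{s_-}g^{-1}|_E$, so that $D^k\to0$. Invariance of the graph under $g^{-1}$ gives $f\circ D=e^{s_--s_+}f$. Comparing second order terms gives the same equation for $q$. So for $u\neq0$,
$$\frac{f(u)}{q(u)}=\frac{f(D^ku)}{q(D^ku)}\longrightarrow1 .$$
Hence $f=q$. The graph is an elliptic paraboloid, so $\Omega$ is projectively an ellipsoid. ∎

## 4. Proof of the theorem

Transposition preserves spectral radii, so by (F3) dual structures have the same lengths. So do equivalent structures.

Conversely, suppose that $(\Omega,\rho)$ and $(\Omega',\rho')$ have the same length function $\ell$. Use the same element $g$ for both, and mark the objects of the second structure with primes. The group $\Gamma$ acts by conjugation on the algebra $\mathcal A=\operatorname{End}V\oplus\operatorname{End}V'$, preserving the bilinear form
$$\big\langle(X,X'),(Y,Y')\big\rangle=\operatorname{tr}(XY)-\operatorname{tr}(X'Y').$$
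By (2), every $\Gamma$-invariant subspace $U\subset\mathcal A$ has the property
$$(X,X')\in U\ \Longrightarrow\ \big(\operatorname{tr}(N_-X)\,N,\ \operatorname{tr}(N'_-X')\,N'\big)\in U.\tag{3}$$

For $a\in\Gamma$ put $N_a=a\cdot N$. This matrix has rank one and square zero. Let
$$W=\operatorname{span}\{(N_a,N'_a):a\in\Gamma\}\subset\mathcal A,\qquad T(a,b)=\operatorname{tr}(NN_aN_b).$$
The space $W$ is $\Gamma$-invariant. By (1), $T\ge0$. Since the matrices have rank one,
$$T(a,b)\,T(b,a)=\operatorname{tr}(NN_a)\operatorname{tr}(N_aN_b)\operatorname{tr}(N_bN).\tag{4}$$

We make one normalization. Choose $\gamma\in\Gamma$ fixing neither $x_-$ nor $x'_-$. This is possible by (F2), because a group is never the union of two proper subgroups. By (1), the number $\kappa=\operatorname{tr}\big(N_-(\gamma\cdot N_-)\big)$ and its counterpart $\kappa'$ are positive. Replacing $v'_+,\phi'_-$ by $\lambda v'_+,\lambda^{-1}\phi'_-$, with $\lambda>0$, preserves (F4) and divides $\kappa'$ by $\lambda^2$. So we may assume $\kappa=\kappa'$.

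### Step 1. The form vanishes on $W$

By (F3), (F4) and continuity of the spectral radius,
$$\lim_{k\to\infty}e^{\ell(ag^k)-k\ell(g)}
=r(av_+\otimes\phi_-)\;r(v_-\otimes\phi_+a^{-1})
=\phi_-(av_+)\,\phi_+(a^{-1}v_-)=\operatorname{tr}(N_-N_a).$$
The left side is the same for both structures, so $(N_-,N'_-)\in W^\perp$.

The space $W^\perp$ is invariant. Applying (3) to its element $\gamma\cdot(N_-,N'_-)$ gives $\kappa\,(N,N')\in W^\perp$. Hence $W\subset W^\perp$. In other words, $\operatorname{tr}(N_aN_b)=\operatorname{tr}(N'_aN'_b)$ for all $a,b$. By (4),
$$T(a,b)\,T(b,a)=T'(a,b)\,T'(b,a).\tag{5}$$

### Step 2. Up to duality, $T=T'$

We claim that there is a sign $c=\pm1$ such that, for all $a,b\in\Gamma$,
$$T(a,b)-T(b,a)=c\,\big(T'(a,b)-T'(b,a)\big).\tag{6}$$

If $\Omega$ is an ellipsoid, defined by a Lorentz form $B$, then $\phi_x$ is proportional to $B(v_x,\cdot)$. So all the $N_a$ are self-adjoint for $B$, and $T(a,b)=T(b,a)$. Thus (6) holds if both domains are ellipsoids. By symmetry we may now assume that $\Omega$ is not an ellipsoid.

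Consider the $\Gamma$-invariant subspace
$$U=\{Z\in\mathcal A:\ [Z,W]\subset W\}.$$
It contains $(H,H')$. To see this, let $A$ denote the action of $g$ on $\mathcal A$. On the summands $\operatorname{Hom}(V_s,V_t)$ and $\operatorname{Hom}(V'_s,V'_t)$ of $\mathcal A$, the eigenvalues of $A$ have modulus $e^{t-s}$, and the commutator with $(H,H')$ is multiplication by $t-s$. So this commutator is the map $\log|A|$, which preserves $W$ because $A$ does.

By the Lemma, (F1) and (F2), we have $\phi_x(Hv_x)\neq0$ at some point $x=h^{-1}x_-$ with $h\in\Gamma$. This says that $\operatorname{tr}\big(N_-(h\cdot H)\big)\ne0$. Apply (3) to $h\cdot(H,H')\in U$ and rescale. We obtain $(N,cN')\in U$ for some real number $c$. Therefore
$$Z_a:=\big([N,N_a],\ c\,[N',N'_a]\big)\in W\qquad\text{for all }a\in\Gamma.$$

By Step 1, $\langle Z_a,(N_b,N'_b)\rangle=0$. This is equation (6), since $\operatorname{tr}([N,N_a]N_b)=T(a,b)-T(b,a)$.

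To find $c$, choose $a$ with $ax_+\neq x_+$, so that $\beta=\operatorname{tr}(NN_a)=\operatorname{tr}(N'N'_a)$ is positive. Since $N$ and $N_a$ have rank one and square zero, $\operatorname{tr}([N,N_a]^2)=2\beta^2$, and likewise with primes. By Step 1 again,
$$0=\langle Z_a,Z_a\rangle=2\beta^2(1-c^2).$$
So $c=\pm1$, which proves the claim.

An ordered pair of nonnegative numbers is determined by its product and its difference. So (5) and (6) give $T=T'$ if $c=1$, and $T(a,b)=T'(b,a)$ for all $a,b$ if $c=-1$. In the second case, replace the second structure by its dual. This exchanges the roles of $v'_+$ and $\phi'_+$ and transposes every $N'_a$, so it swaps the arguments of $T'$. In both cases we now have $T=T'$.

### Step 3. If $T=T'$, the structures are equivalent

We have $T(a,b)=\psi_a(w_b)$, where
$$w_b=N_bv_+=\phi_+(b^{-1}v_+)\;bv_+,\qquad \psi_a=\phi_+N_a=\phi_+(av_+)\;\phi_+a^{-1}.$$
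By (1), $w_b$ is a positive multiple of $bv_+$ if $bx_+\ne x_+$, and is zero otherwise. Likewise $\psi_a$ is a supporting form at $ax_+$ if $ax_+\neq x_+$.

Since $n\ge2$, the orbit $\Gamma x_+$ remains dense in $\partial\Omega$ when finitely many points are removed. So the $w_b$ generate $\overline C$ as a closed convex cone, and by (F1) the $\psi_a$ span $V^*$. The same holds with primes. For finite linear combinations, it follows that
$$\sum_b m_bw_b=0\iff\sum_b m_bT(a,b)=0\ \text{ for all }a\iff\sum_b m_bw'_b=0 .$$
Hence $Lw_b=w'_b$ defines a linear isomorphism $L:V\to V'$. It maps $\overline C$ onto $\overline{C'}$, and so $\Omega$ onto $\Omega'$. It maps $bx_+$ to $bx'_+$ whenever $bx_+\neq x_+$.

For $h\in\Gamma$, the projective maps $L\rho(h)$ and $\rho'(h)L$ therefore agree on $\Gamma x_+\setminus\{x_+,h^{-1}x_+\}$, and hence on $\partial\Omega$. A linear map that fixes every point of $\partial\Omega$ is scalar, because $\partial\Omega$ is connected and spans $V$. So $L$ conjugates $\rho$ to $\rho'$. This proves the first assertion of the theorem.

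### Self-dual structures

If $\Omega$ is an ellipsoid, its Lorentz form identifies it equivariantly with $\Omega^*$.

Conversely, let $L:V\to V^*$ induce an equivalence with the dual. It sends the attracting point $x_+$ of $g$ to the attracting point of $g$ in $\mathbb P(V^*)$, which is $[\phi_+]$ by (F4). So the quadratic form $q(v)=(Lv)(v)$ vanishes at $x_+$. By equivariance and (F2), it vanishes on $\partial\Omega$. It has no zero in $\Omega$, since $L\Omega=\Omega^*$, so we may assume it is positive there.

In a chart where $\Omega$ is bounded, $q$ is a polynomial of degree at most two that is positive inside every chord and zero at its ends. Its quadratic part is thus negative definite, and $\Omega=\{q>0\}$ is an ellipsoid. ∎

**Remark.** The case $n=1$ is trivial. There $\Omega$ is the hyperbolic line and $\Gamma$ is infinite cyclic or infinite dihedral. The action is determined up to conjugacy by the length of a generating translation.

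## Appendix. Proofs of the standard facts

Nothing here is new. The proofs are included to show that (F1)–(F4) need no deep input.

Write $p\le q$ if $q-p\in\overline C$. For $p,q\in C$, the Hilbert distance has the usual expression
$$d(p,q)=\log\min\{\alpha\beta:\ \alpha,\beta>0,\ \ \beta^{-1}p\le q\le\alpha p\}.$$
It has two immediate consequences.

- **(a)** If $p_k\to x\in\partial\Omega$ and $d(p_k,q_k)$ is bounded, then $q_k\to x$. Indeed, $\phi_x$ vanishes at every limit point of $q_k$, and (1) applies.
- **(b)** For $p,q\in C$, $v\in\overline C$ and $\lambda>0$, the distance $d(p+tv,\,q+\lambda tv)$ is bounded for $t\ge0$.

**The formula in (F3).** If $\beta^{-1}p\le hp\le\alpha p$ with $p\in C$, iteration gives $r(h)\le\alpha$ and $r(h^{-1})\le\beta$. Conversely, if $\alpha>r(h)$, $\beta>r(h^{-1})$ and $o\in C$, then
$$p=\sum_{k\ge0}\alpha^{-k}h^ko+\sum_{k\ge1}\beta^{-k}h^{-k}o$$
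satisfies $\beta^{-1}p\le hp\le\alpha p$.

**(F4).** Put $\lambda_+=r(g)$ and $\lambda_-=r(g^{-1})^{-1}$, so that $\lambda_-<\lambda_+$. By the Perron–Frobenius theorem, a linear map preserving a closed convex cone with nonempty interior and no lines has an eigenvector in that cone for its spectral radius. This gives nonzero $v_\pm\in\overline C$, and forms $\phi_\pm$ positive on $C$, with
$$gv_\pm=\lambda_\pm v_\pm,\qquad \phi_\pm g=\lambda_\mp\phi_\pm .$$
Since $\lambda_+\neq\lambda_-$, we have $\phi_\pm(v_\pm)=0$. By (1) we may normalize $\phi_\mp(v_\pm)=1$.

For $p\in C$, the vectors $p_k=\lambda_+^{-k}g^kp$ satisfy $\phi_-(p_k)=\phi_-(p)$ and $\phi_+(p_k)\to0$. They are bounded, because $\phi_++\phi_-$ is positive on $\overline C\setminus\{0\}$. By (1), their only possible limit point is $\phi_-(p)v_+$. Since $C$ spans $V$, this proves the first limit. The second is symmetric.

**(F1).** Suppose $\phi_1,\phi_2$ are nonproportional supporting forms at $x$. The function $\log(\phi_1/\phi_2)$ is nonconstant, $1$-Lipschitz for $d$, and constant on each ray ending at $x$. So two such rays lie at positive distance from each other. By (b), each stays within bounded distance of the other.

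Use $\Gamma$ to move points farther and farther along the first ray into a fixed compact set, and pass to a limit. This yields two distinct full chords, each within bounded distance of the other. By (a) they have the same endpoints, a contradiction.

**(F2), and $\ell\not\equiv0$.** Let $x\in\partial\Omega$. Cocompactness and (a) give $h_k\in\Gamma$ with $h_kp\to x$ for all $p\in\Omega$. Along a subsequence,
$$h_k/\|h_k\|\longrightarrow v_x\otimes\psi$$
for some form $\psi$ positive on $C$. Here $\|h_k\|\to\infty$, because $\det h_k=\pm1$. The form $\psi$ vanishes at no more than one boundary point, and $h_ky\to x$ for every other boundary point $y$. As $x$ was arbitrary, every boundary orbit with more than one point is dense.

Now take $x$ not fixed by $\Gamma$, and $\gamma\in\Gamma$ with $\psi(\gamma v_x)>0$. Then $r(\gamma h_k)\sim\psi(\gamma v_x)\|h_k\|\to\infty$. So $g=\gamma h_k$ satisfies $\ell(g)\ge\log r(g)>0$ for large $k$.

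It remains to exclude a boundary point fixed by $\Gamma$. By (F4) such a point is one of $x_\pm$, say $x_-$. Put $o=v_++v_-$. For $k\ge 0$, the vector $g^{-k}o$ is proportional to $o+t_kv_-$ with $t_k\ge0$. So for each $h\in\Gamma$, (b) shows that $d(o,g^khg^{-k}o)$ is bounded. Since $\Gamma$ acts properly discontinuously, two of the elements $g^khg^{-k}$ coincide. Thus $h$ commutes with a positive power of $g$, and so fixes $x_+$ as well. Then $\Gamma o$ lies on the chord from $x_-$ to $x_+$. But $\Gamma o$ accumulates at every boundary point, which is impossible for $n\ge2$. ∎
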